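\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oq}{Open Question}
\newtheorem{challenge}{Challenge}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Planar Branchwidth is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Planar Carving Problem asks for a hierarchical partition of an edge-weighted planar graph whose heaviest cut is as light as possible. It includes the problem of computing the branchwidth of a planar graph. Seymour and Thomas [Combinatorica'94] solved it in polynomial time through their ratcatcher game, in which losing positions are discarded one after another. To our knowledge, no algorithm with polylogarithmic parallel time was known, even for the optimal value.

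We give a deterministic algorithm that finds an optimal carving in logarithmic time on a CRCW PRAM with polynomially many processors, for arbitrary weights given in binary. Consequently, the branchwidth of a planar graph and an optimal branch decomposition can be computed in $\NC^2$, and in $O(\log^2 n)$ space.

The algorithm rests on a structure theorem. Every simple $2$-connected plane graph has an optimal branch decomposition in which each separating curve consists of at most \emph{four shortest paths}, and a similar statement holds for weighted carvings. The cuts of an optimal solution can thus be drawn from a list of polynomial size that is computed from the distances alone.
\end{abstract}

\section{Introduction}

Branch decompositions are a standard tool for solving hard problems on planar graphs. One cuts the graph recursively along short closed curves, and then runs a dynamic program whose cost is exponential in the length of the longest curve~\cite{RS91,DPBF10}. Finding the best decomposition is NP-hard in general graphs, but takes polynomial time in planar graphs~\cite{ST94}. This paper is about the nature of that computation: \emph{must an optimal decomposition be found one step at a time?}

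We work with a weighted version of the problem, which Seymour and Thomas introduced as the design of routing trees for telephone calls.

\begin{definition}[The Planar Carving Problem]
Let $M$ be a planar graph with nonnegative integer edge weights. A \emph{carving} of $M$ is a tree whose leaves are the vertices of $M$ and whose inner nodes have degree three. Each tree edge splits the leaves in two, and so defines a cut of $M$. The \emph{width} of the carving is the largest weight of such a cut. The task is to find a carving of minimum width. This minimum is the \emph{carving-width} of $M$.
\end{definition}

A \emph{branch decomposition} of a graph $G$ is a tree of the same kind whose leaves are the edges of $G$. Here a tree edge is charged the number of vertices of $G$ that are incident to edges on both of its sides, and the smallest possible maximum charge is the \emph{branchwidth} of $G$. For planar graphs, finding an optimal branch decomposition reduces to the carving problem with unit weights~\cite{ST94}.

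Seymour and Thomas decide whether the carving-width is below a threshold by solving a game between a rat and a ratcatcher. They delete the positions in which the rat loses, and repeat until nothing changes. Games of this form are P-complete in general~\cite{GHR95}. The carving itself is then built in a linear number of dependent steps, each of which merges two vertices and checks that the width has not increased. As far as we know, the following question has remained open, even for unit weights and even if only the value is required.

\begin{oq}\label{oq:nc}
Can the branchwidth and the carving-width of a planar graph be computed in polylogarithmic time with polynomially many processors?
\end{oq}

A carving is a binary tree of sets, much like a parse tree, and optimal parse trees can be found in parallel~\cite{Ruz80,Ryt88}. The difference is that a string has only quadratically many substrings, while a planar graph can have exponentially many light cuts. This suggests a purely combinatorial goal.

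\begin{challenge}\label{ch:list}
Without solving the problem first, list polynomially many cuts of a planar graph so that some optimal carving uses only cuts from the list.
\end{challenge}

We briefly review three related lines of work.

\paragraph{Sequential Algorithms.}
The ratcatcher algorithm tests a threshold in $O(n^2)$ time and leads to an optimal branch decomposition in $O(n^4)$ time~\cite{ST94}. Gu and Tamaki~\cite{GT08} reduced the latter bound to $O(n^3)$ by saving calls to the game. Gu and Xu~\cite{GX19} obtain a $(2+\delta)$-approximation in near-linear time. Dorn, Penninkx, Bodlaender, and Fomin~\cite{DPBF10} showed how dynamic programs benefit from \emph{sphere-cut} decompositions, in which every separation is given by a simple closed curve. That optimal decompositions of this kind exist follows from the bond carving theorem of~\cite{ST94}, which puts no restriction on the shape of the curves.

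\paragraph{Parallel Algorithms.}
Planar embeddings~\cite{RR94}, planar maximum flows~\cite{Joh87}, and planar perfect matchings~\cite{AV20} can all be computed in $\NC$. For width parameters, there are optimal parallel algorithms~\cite{BH98} and logarithmic-space algorithms~\cite{EJT10} when the treewidth is bounded by a constant. Their cost grows at least exponentially with the width, so they do not answer Open Question~\ref{oq:nc}: the branchwidth of a planar graph can be as large as $\Theta(\sqrt n)$.

\paragraph{Restricting the Cuts.}
Bouchitt\'e and Todinca~\cite{BT01} compute treewidth by dynamic programming over a list of candidate bags. Their list has polynomial size in several graph classes, but can be exponential in planar graphs. A common way to make a decomposition more canonical is to uncross it with minimum cuts~\cite{RS91,GGW02}. In a geometric setting, Chambers, de~Mesmay, and Ophelders~\cite{CMO18} shortcut optimal homotopies along shortest paths, and use this to place the homotopy height problem in NP. Our basic operation, Lemma~\ref{lem:restrict}, is an instance of these uncrossing and shortcutting arguments.

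\subsection{Our Results}

We answer Open Question~\ref{oq:nc} positively, both for the value and for the decomposition.

\begin{theorem}\label{thm:main}
There are deterministic algorithms that, on inputs of $N$ bits, run in $O(\log N)$ time on a CRCW PRAM with $N^{O(1)}$ processors and compute
\begin{enumerate}
\item a minimum-width carving of a planar graph with nonnegative integer weights given in binary;
\item a minimum-width branch decomposition of a planar graph.
\end{enumerate}
\end{theorem}

By the standard simulations~\cite{StV84,Bor77}, both problems are in $\NC^2$ and can be solved in $O(\log^2 N)$ space.

Theorem~\ref{thm:main} comes from a solution to Challenge~\ref{ch:list}, which is easiest to state for branchwidth. The \emph{radial graph} of a plane graph $G$ has a node for every vertex and every face of $G$, and joins each face to the vertices on it. Its cycles are the closed curves along which sphere-cut decompositions cut.

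\begin{theorem}\label{thm:radial}
Every simple $2$-connected plane graph has a minimum-width branch decomposition in which every separation is given by a cycle of the radial graph that is a concatenation of at most four shortest paths. Such a decomposition can be found within the bounds of Theorem~\ref{thm:main}.
\end{theorem}

The weighted version is Theorem~\ref{thm:structure}. It yields a list of $O(n^4)$ cuts, each determined by at most four vertices of the dual graph or by a path on one of its faces. Section~\ref{sec:lower} shows that four cannot be replaced by three there. The proof does not use the ratcatcher game or any duality theorem, so it also gives a new proof that planar carving-width is computable in polynomial time.

Our processor bound is a polynomial of high degree, and we do not improve the sequential running times above. We leave open whether polylogarithmic time is possible with work close to those bounds.

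\subsection{Technical Overview}

We pass to the dual graph, where a carving partitions the faces and a cut is, in the typical case, a cycle. We perturb the lengths so that no two edge sets have the same length.

Suppose that one side of a cycle can be decomposed within a given width, and that a shortest path runs across this side. By submodularity, the two resulting parts can be decomposed within the same width. It is tempting to apply this step until all cycles are straight, but it is not enough. Shortcuts only lead to shorter cycles, whereas a carving must sometimes move from short cycles to a longer one. Inside a cycle that has no shortcut, for example, every possible first split creates a longer cycle. We need to understand the cycles at which the length peaks.

We therefore study the \emph{longest} cut of an optimal carving. Assume that it does not bound a single face. We show that it is a cycle with a shortcut on each side, and that the two shortcuts have alternating endpoints. Together with the cycle they form a subdivided $K_4$. The main point is that the four regions of this $K_4$ are \emph{convex}: no shortest path leaves a region and comes back. If one did, we could uncross the carving with that path and make every cut shorter than the longest one. Convexity has two consequences. First, the four arcs of the cycle are shortest paths, because each is the intersection of two convex regions. Second, each region is a smaller instance \emph{with the same shortest paths}. Thus we can recurse without the cuts becoming more complicated.

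This recursion may have linear depth, but the algorithm does not follow it. It computes all distances, lists all candidate cuts at once, and finds the best tree among them by parallel parsing.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:lower}, $H$ is a $2$-connected graph embedded in the sphere, with positive edge lengths. In particular, every face of $H$ is bounded by a cycle. By a carving of $H$ we mean a carving of its dual, so that its leaves are the \emph{faces} of $H$.

Let $X$ be a set of faces and let $X^c$ be its complement. The \emph{boundary} $\partial X$ is the set of edges with exactly one incident face in $X$, and $f(X)$ is its total length. An edge is \emph{interior} to $X$ if both of its incident faces are in $X$. We write $\cl X$ for the subgraph formed by the edges with at least one incident face in $X$. For disjoint sets $X$ and $Y$, we write $\ell(X,Y)$ for the total length of the edges with one incident face in each.

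We use the following standard facts. The function $f$ is submodular, and $\partial(X\sd Y)=\partial X\sd\partial Y$. Every boundary has even degree at every vertex. Conversely, every edge set with even degrees is the boundary of exactly two sets, which are complementary.

A set of faces is \emph{connected} if it induces a connected subgraph of the dual. We call $X$ a \emph{disk} if $X$ and $X^c$ are both nonempty and connected, or equivalently, if $\partial X$ is a cycle. A \emph{chord} of a disk $X$ is a path between two distinct vertices of $\partial X$ whose edges are interior to $X$ and whose inner vertices are not on $\partial X$. Its ends divide $\partial X$ into two \emph{arcs}. It divides $X$ into two disks $X_1,X_2$, its \emph{parts}, and $\cl{X_1}\cap\cl{X_2}$ is the chord. Conversely, if a disk is the disjoint union of two disks, then these are the parts of a chord. Indeed, their boundaries form a $2$-connected plane graph with three faces, and such a graph consists of three paths with common ends.

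A \emph{hierarchy} of a nonempty set $X$ is a rooted binary tree of sets. Its root is $X$, its leaves are singletons, and each inner node is the disjoint union of its two children. Its width is the maximum of $f$ over its nodes, and $w(X)$ denotes the minimum width of a hierarchy of $X$. A carving with cut $\partial X$ is the same as a hierarchy of $X$ together with a hierarchy of $X^c$. If $\emptyset\ne Z\subseteq X$, then the nonempty sets $W\cap Z$, over the nodes $W$ of a hierarchy of $X$, form a hierarchy of $Z$. We call it the \emph{restriction} to $Z$.

We assume that the lengths are \emph{generic}, meaning that
\begin{enumerate}
\item[(G1)] distinct sets of edges have distinct total lengths, and
\item[(G2)] every edge is a shortest path between its ends.
\end{enumerate}
Section~\ref{sec:parallel} shows how to arrange this. By (G1), shortest paths are unique, and we call them \emph{geodesics}. A \emph{triangle} is a cycle that is a concatenation of at most three geodesics, and a \emph{quadrilateral} is a cycle that is a concatenation of at most four. These geodesics are its \emph{sides}, and their ends are its \emph{corners}.

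\subsection{Shortcuts and convex disks}

A \emph{shortcut} of a disk is a chord that is a geodesic. Note that if a geodesic has both ends in $\cl{X^c}$ and contains an edge interior to the disk $X$, then that edge lies on a subpath that is a shortcut of $X$. We call a disk $X$ \emph{convex} if $X^c$ has no shortcut. Equivalently, every geodesic with both ends in $\cl X$ is contained in $\cl X$.

The next three lemmas say that cutting along a shortcut does not increase the width (Lemma~\ref{lem:restrict}), preserves convexity (Lemma~\ref{lem:convex}), and can be done without increasing the number of sides beyond four (Lemma~\ref{lem:split}).

\begin{lemma}\label{lem:restrict}
Let $Z$ be a part of a shortcut of a disk $X$. Then $f(Z)<f(X)$, and $f(W\cap Z)\le f(W)$ for every $W\subseteq X$. In particular, $w(Z)\le w(X)$.
\end{lemma}

\begin{proof}
Let $P$ be the shortcut, let $a,b$ be its ends, and let $A$ be the arc with $\partial Z=A\cup P$. The other arc is an $a$-to-$b$ path different from $P$, so it is longer than $P$. Hence $f(Z)<f(X)$.

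Consider any $Z'$ with $Z\subseteq Z'\subseteq X$. Every edge of $A$ lies between $Z$ and $X^c$, so $A\subseteq\partial Z'$. The edge set $\partial Z'\setminus A$ has odd degree exactly at $a$ and $b$, and thus contains an $a$-to-$b$ path. Since $P$ is a geodesic, $f(Z')\ge f(Z)$. Taking $Z'=W\cup Z$ and using submodularity,
\[
f(W\cap Z)\le f(W)+f(Z)-f(W\cup Z)\le f(W).
\]
The last claim follows by restricting an optimal hierarchy of $X$ to $Z$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $X_1,X_2$ be the parts of a shortcut $P$ of a disk $X$. If no geodesic with both ends on $\partial X_1$ has an edge interior to $X^c$, then $X_1$ is convex. In particular, if $X$ is convex then so are $X_1$ and $X_2$.
\end{lemma}

\begin{proof}
Suppose that $R$ is a shortcut of $X_1^c$. No edge of $R$ is incident to a face of $X_1$, and by assumption no edge of $R$ is interior to $X^c$. Hence $R\subseteq\cl{X_2}$, and the ends of $R$ lie in $\cl{X_1}\cap\cl{X_2}=P$. As geodesics are unique, $R$ is a subpath of $P$. But $P\subseteq\partial X_1$, a contradiction.
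\end{proof}

\begin{lemma}\label{lem:split}
Let $X$ be a convex disk that is bounded by a quadrilateral and has a shortcut. Then $X$ has a shortcut whose parts are both bounded by quadrilaterals.
\end{lemma}

\begin{proof}
Let $C=\partial X$. Suppose first that $C$ is a triangle, and take any shortcut. Each of its two arcs has a corner of $C$ as an inner vertex. Otherwise the arc would be a subpath of a side, and hence a second geodesic between the ends of the shortcut. So each arc has at most two corners as inner vertices, and each part is bounded by the shortcut and at most three further geodesics.

Now suppose that $C$ is not a triangle, and let $v_1,v_2,v_3,v_4$ be its corners in cyclic order. Let $B_1$ and $B_2$ be the $v_1$-to-$v_3$ paths on $C$ through $v_2$ and through $v_4$, and let $P$ be the $v_1$-to-$v_3$ geodesic. Then $P$ is neither $B_1$ nor $B_2$, since $C$ is not a triangle. By convexity, $P\subseteq\cl X$.

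Every vertex of $C$ lies on a side that ends at $v_1$ or at $v_3$. Let $a$ be the last vertex of $P$ on a side ending at $v_1$, and let $b$ be the first vertex of $P$ on a side ending at $v_3$. By uniqueness, the subpaths $P[v_1,a]$ and $P[b,v_3]$ run along these sides. Since $P\not\subseteq C$, the vertex $a$ precedes $b$ and $P[a,b]$ is a shortcut of $X$. The sets $B_1\sd P$ and $B_2\sd P$ are distinct, have even degrees, contain $P[a,b]$, and are contained in $C\cup P[a,b]$. They are therefore the boundaries of the two parts. Finally, $B_i\sd P$ consists of a subpath of $P$ and a subpath of $B_i$, so it is a triangle.
\end{proof}

\section{The Carving}\label{sec:carving}

The boundary of every face is a cut of every carving, and it need not be a quadrilateral. We therefore need a second type of cut. Let $v_0v_1\cdots v_m$, with $v_m=v_0$, be the boundary of a face $F$, starting at an arbitrary vertex. For $0\le i<m$, the symmetric difference of $v_iv_{i+1}\cdots v_m$ and the $v_0$-to-$v_i$ geodesic is called a \emph{face cut} of $F$. The case $i=0$ gives the boundary of $F$ itself. A cut is \emph{admissible} if it is a quadrilateral, or a face cut of a face whose boundary is not a quadrilateral. A hierarchy is admissible if the boundaries of all its nodes are.

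\begin{theorem}\label{thm:structure}
Every $2$-connected plane graph with generic lengths has a minimum-width carving in which all cuts are admissible.
\end{theorem}

The proof is by induction on the number of faces. If there are two faces, then the graph is a cycle $v_0v_1\cdots v_m$ with $v_m=v_0$, and this cycle is the only cut. Let $i<m$ be maximal such that $v_0\cdots v_i$ is a geodesic. Then $v_{i+1}\cdots v_m$ is a geodesic, possibly with no edges, and $v_iv_{i+1}$ is a geodesic by (G2). So the cycle is a triangle.

For the rest of this section, $H$ has at least three faces, the theorem holds for all graphs with fewer faces, and $\kappa$ is the minimum width of a carving of $H$. The induction hypothesis is used only through the following lemma.

\begin{lemma}\label{lem:induct}
Let $D$ be a convex disk that is bounded by a quadrilateral, with $|D^c|\ge2$ and $w(D)\le\kappa$. Then $D$ has an admissible hierarchy of width at most $\kappa$.
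\end{lemma}

\begin{proof}
The faces of $H'=\cl D$ are the faces in $D$ and one outer face, bounded by $\partial D$. So $H'$ is $2$-connected, has fewer faces than $H$, and has a carving of width $w(D)\le\kappa$. By convexity, the geodesics of $H'$ are exactly the geodesics of $H$ between vertices of $H'$. In particular, the lengths of $H'$ are generic. By induction, $H'$ has a carving of width at most $\kappa$ whose cuts are admissible in $H'$. Deleting the leaf of the outer face leaves a hierarchy of $D$.

A cycle of $H'$ is a quadrilateral in $H'$ if and only if it is one in $H$. The outer face is bounded by a quadrilateral, so every face cut that is needed belongs to a face in $D$, and is a face cut in $H$ too. Hence the hierarchy is admissible in $H$.
\end{proof}

\paragraph{The longest cut.}
Fix a carving of width $\kappa$. By (G1), exactly one of its cuts has length $\kappa$. Call this cut $C$, and let $X$ and $Y=X^c$ be the two sets that it bounds. The carving gives hierarchies of $X$ and $Y$ in which every node other than the root has $f<\kappa$.

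Call a set $Z$ \emph{light} if $w(Z)<\kappa$. A disjoint union of two light sets is light whenever its boundary is shorter than $\kappa$. Our contradictions will all come from the minimality of $\kappa$, in the following form:
\begin{equation}\label{eq:opt}
\text{a set and its complement are never both light.}
\end{equation}

The next two lemmas are a local version of the bond carving theorem of Seymour and Thomas~\cite{ST94}, and we include their short proofs. Both use a simple observation. If a set is partitioned into $A$ and $B$ with $\ell(A,B)=0$, then $\partial(W\cap A)\subseteq\partial W$ for every $W\subseteq A\cup B$. Hence restricting a hierarchy to $A$ or to $B$ does not lengthen any boundary.

\begin{lemma}\label{lem:disk}
$X$ and $Y$ are disks.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $X$ is connected. Suppose that $X$ is partitioned into nonempty sets $X_1,X_2$ with $\ell(X_1,X_2)=0$. Then $f(X_1)+f(X_2)=\kappa$ and both terms are positive. Restricting the hierarchy of $X$ shows that $X_1$ and $X_2$ are light. The complement of a single face is connected, so $|Y|\ge2$, and $Y$ has two light children $Y_1,Y_2$. Counting each edge gives
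\[
f(X_1\cup Y_1)+f(X_1\cup Y_2)=\kappa+2\ell(Y_1,Y_2)=f(Y_1)+f(Y_2)<2\kappa .
\]
So we may assume that $f(X_1\cup Y_1)<\kappa$. Then $X_1\cup Y_1$ and its complement $X_2\cup Y_2$ are both light, contradicting~\eqref{eq:opt}.
\end{proof}

\begin{lemma}\label{lem:chord}
If $|Y|\ge2$, then $Y$ has a chord that is shorter than both of its arcs and whose parts are light. The same holds for $X$.
\end{lemma}

\begin{proof}
Among the partitions of $Y$ into two light sets $Y_1,Y_2$, choose one that minimizes $q=\ell(Y_1,Y_2)$. From $q+\ell(Y_2,X)=f(Y_2)<\kappa=\ell(Y_1,X)+\ell(Y_2,X)$, and from the symmetric inequality, we get
\begin{equation}\label{eq:q}
q<\ell(Y_1,X)\qquad\text{and}\qquad q<\ell(Y_2,X).
\end{equation}

Suppose that $Y_1$ is partitioned into nonempty sets $A,B$ with $\ell(A,B)=0$. Both are light, by restriction. By~\eqref{eq:q} we have $\ell(A,Y_2)+\ell(B,Y_2)<\ell(A,X)+\ell(B,X)$, so we may assume that $\ell(B,Y_2)<\ell(B,X)$. Then
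\[
f(A\cup Y_2)=\kappa-\ell(B,X)+\ell(B,Y_2)<\kappa ,
\]
and so $A\cup Y_2$ is light. Since $Y$ is connected, $\ell(A,Y_2)>0$. The partition of $Y$ into $B$ and $A\cup Y_2$ thus has $\ell(B,A\cup Y_2)=q-\ell(A,Y_2)<q$, contradicting our choice.

Hence $Y_1$ is connected, and so is $Y_2$. By~\eqref{eq:q}, each of them is adjacent to the connected set $X$, so their complements are connected as well. They are therefore disks, and are the parts of a chord of length $q$. The arcs of this chord have lengths $\ell(Y_1,X)$ and $\ell(Y_2,X)$, which exceed $q$.
\end{proof}

\subsection{The case in which the longest cut bounds a face}

Suppose that $X=\{F\}$ is a single face. Then $|Y|\ge2$ and $w(Y)=\kappa$. No edge is interior to $X$, so $Y$ is convex. The geodesic between the ends of the chord of Lemma~\ref{lem:chord} is shorter than both arcs, so it leaves $C$. Hence $Y$ has a shortcut. The cut $C$ is admissible, and it remains to find an admissible hierarchy of $Y$ of width at most $\kappa$.

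If $C$ is a quadrilateral, we cut $Y$ along the shortcut of Lemma~\ref{lem:split}. By Lemmas~\ref{lem:restrict} and~\ref{lem:convex}, both parts satisfy the assumptions of Lemma~\ref{lem:induct}, and we join their hierarchies under the root $Y$.

If $C$ is not a quadrilateral, we cut $Y$ along a fan of geodesics. Write $C=v_0v_1\cdots v_m$, where $v_m=v_0$ is an end of a shortcut of $Y$. Let $P_i$ be the $v_0$-to-$v_i$ geodesic. By uniqueness, the union $T$ of these geodesics is a tree. Let $K=C\cup T$. We regard each face of $K$ as the set of faces of $H$ that it contains.

The graph $K$ can be built from $C$ by adding subpaths of the $P_i$ one at a time, each of them a shortcut of a current face other than $F$. At least one is added, by the choice of $v_0$. So $K$ has at least two faces other than $F$. By Lemmas~\ref{lem:restrict} and~\ref{lem:convex}, each such face $D$ is a convex disk with $w(D)\le\kappa$.

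Now $T$ is a spanning tree of $K$, and all edges of $K$ outside $T$ lie on $F$. The duals of these edges form a spanning tree of the dual of $K$, which is therefore a star centered at $F$. It follows that the faces of $K$ other than $F$ correspond bijectively to the edges $v_iv_{i+1}\notin T$, and that the face $D_i$ of the edge $v_iv_{i+1}$ is bounded by its fundamental cycle:
\[
\partial D_i=P_i\sd\{v_iv_{i+1}\}\sd P_{i+1}.
\]
This cycle is a triangle, so Lemma~\ref{lem:induct} applies to $D_i$. For $v_iv_{i+1}\in T$ we put $D_i=\emptyset$, and the same formula holds.

Let $Z_i=D_i\cup D_{i+1}\cup\dots\cup D_{m-1}$, so that $Z_0=Y$. The formula telescopes to
\[
\partial Z_i=P_i\sd(v_iv_{i+1}\cdots v_m),
\]
which is a face cut of $F$. Since $P_i$ is no longer than $v_0v_1\cdots v_i$, we have $f(Z_i)\le\kappa$. We split each $Z_i$ into $D_i$ and $Z_{i+1}$, skipping empty sets, and continue with the hierarchies of the sets $D_i$. This gives an admissible hierarchy of $Y$ of width at most $\kappa$.

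\subsection{The general case}

Now suppose that $|X|\ge2$ and $|Y|\ge2$. The following lemma is the heart of the proof. It says that optimality forbids certain geodesics from crossing to the other side of the longest cut.

\begin{lemma}\label{lem:key}
Let $X_1,X_2$ be the parts of a chord of $X$, and suppose that both are light. Then no geodesic with both ends on $\partial X_1$ has an edge interior to $Y$. The same holds with the roles of $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
Suppose that such a geodesic has an edge $e$ interior to $Y$. Then $e$ is interior to the disk $X_1^c=X_2\cup Y$, so it lies on a shortcut of $X_1^c$. Let $Z$ and $Z'$ be the parts of this shortcut. The two faces incident to $e$ are both in $Y$, and they lie in different parts. Hence neither $Z$ nor $Z'$ contains $Y$.

Form a hierarchy of $X_1^c$ by joining an optimal hierarchy of $X_2$ with our hierarchy of $Y$. Its root has $f(X_1^c)=f(X_1)<\kappa$. So every node has $f<\kappa$, except for the node $Y$, which has $f(Y)=\kappa$. Restrict this hierarchy to $Z$. By Lemma~\ref{lem:restrict}, no boundary becomes longer. Moreover, $f(Y\cap Z)=\kappa$ would imply $\partial(Y\cap Z)=C$ by (G1), and thus $Y\cap Z=Y$, which we have excluded. Therefore $Z$ is light, and for the same reason so is $Z'$.

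Since $f(X_1^c)<\kappa$, the union $X_1^c=Z\cup Z'$ is light. But $X_1$ is light too, contradicting~\eqref{eq:opt}.
\end{proof}

\begin{lemma}\label{lem:tetra}
The cycle $C$ is a quadrilateral, and each of $X$ and $Y$ has a shortcut whose parts are light convex disks bounded by triangles.
\end{lemma}

\begin{proof}
We first find the shortcuts. Take the chord of $X$ from Lemma~\ref{lem:chord}, and consider the geodesic between its ends. This geodesic is shorter than both arcs, so it has an edge that is not on $C$. By Lemma~\ref{lem:key}, that edge is not interior to $Y$. It is therefore interior to $X$, and $X$ has a shortcut $P$. Symmetrically, $Y$ has a shortcut $Q$.

Let $X_1,X_2$ be the parts of $P$, and let $Y_1,Y_2$ be the parts of $Q$. Restrict the hierarchy of $X$ to $X_i$. By Lemma~\ref{lem:restrict}, the root becomes strictly shorter and no other boundary becomes longer, so $X_i$ is light. We can now apply Lemma~\ref{lem:key} to the parts of $P$. Its conclusion is the assumption of Lemma~\ref{lem:convex}, so $X_1$ and $X_2$ are convex. Symmetrically, $Y_1$ and $Y_2$ are light and convex.

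Let $a,b$ be the ends of $P$, and let $c,d$ be the ends of $Q$. If $c$ and $d$ were on a common arc of $P$, including its ends, then $Q$ would be a geodesic that joins two vertices of some $\partial X_i$ and leaves $\cl{X_i}$. This is impossible, as $X_i$ is convex. Hence $a,c,b,d$ are distinct and appear in this cyclic order on $C$.

These four vertices divide $C$ into four paths, and each of them is $\cl{X_i}\cap\cl{Y_j}$ for some $i$ and $j$. The geodesic between the ends of such a path lies in $\cl{X_i}$ and in $\cl{Y_j}$, by convexity, so it is the path itself. Thus $C$ is a quadrilateral. Each of the four parts is bounded by two of its sides together with $P$ or $Q$.
\end{proof}

Lemma~\ref{lem:induct} applies to each of $X_1,X_2,Y_1,Y_2$. Joining the first two hierarchies under $X$ and the last two under $Y$ gives a carving of width $\kappa$ with admissible cuts. This completes the proof of Theorem~\ref{thm:structure}.

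\section{Tightness of the Structure Theorem}\label{sec:lower}

Quadrilaterals cannot be replaced by triangles in Theorem~\ref{thm:structure}. Take $H=K_4$ with generic lengths close to $1$. Every carving has a cut with two faces on each side, and this cut is a cycle with four edges. All nontrivial geodesics are single edges, so the cut is neither a triangle nor a face cut.

Nor can face cuts be dropped in favor of cycles with any fixed number of sides. Take a wheel with $m\ge 4$ spokes and generic lengths, close to $1$ on the spokes and close to $3/2$ on the rim. The rim bounds a face, so it is a cut of every carving. No two consecutive rim edges form a geodesic, so the rim needs $m$ sides.

\section{Parallel Time}\label{sec:parallel}

We now prove Theorems~\ref{thm:main} and~\ref{thm:radial}. All running times refer to a deterministic CRCW PRAM with polynomially many processors. In this model one can add two integers of polynomial length, or take the minimum of polynomially many such integers, in constant time~\cite{CSV84,StV84}. Connected components and spanning trees~\cite{SV82}, as well as planar embeddings~\cite{RR94}, take $O(\log N)$ time.

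We start with the dynamic program. It is the balanced recursion used for parallel parsing by Ruzzo~\cite{Ruz80} and Rytter~\cite{Ryt88}, with sets in place of substrings.

\begin{lemma}\label{lem:dp}
Let $\F$ be an explicitly given family of nonempty subsets of a set $U$, with a value $f(X)$ for every $X\in\F$. Suppose that $U$ has a hierarchy whose nodes all belong to $\F$. Then such a hierarchy of minimum width can be found in time logarithmic in the input size.
\end{lemma}

\begin{proof}
All sets in this proof belong to $\F$. Let $A(X)$ be the minimum width of a hierarchy of $X$. For $Y\subseteq X$, let $B(X,Y)$ be the minimum width of a tree that is like a hierarchy of $X$, except that its leaves are $Y$ and the singletons of $X\setminus Y$. A minimum over no trees is $\infty$. We have $A(X)=f(X)$ for singletons, and $B(X,X)=f(X)$. We claim that in all other cases
\begin{align}
A(X)&=\min\ \max\{B(X,Z),\,A(Z_1),\,A(Z_2)\},\label{eq:A}\\
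B(X,Y)&=\min\ \max\{B(X,Z),\,B(Z_1,Y),\,A(Z_2)\}.\label{eq:B}
\end{align}
Both minima range over sets $Z\subseteq X$ and partitions of $Z$ into $Z_1$ and $Z_2$. In~\eqref{eq:A} we require that $|X\setminus Z|$, $|Z_1|$, and $|Z_2|$ are at most $|X|/2$. In~\eqref{eq:B} we require that $Y\subseteq Z_1$, and that $|X\setminus Z|$ and $|Z_1\setminus Y|$ are at most $|X\setminus Y|/2$.

Every finite term is the width of a valid tree, obtained by gluing three trees together. Conversely, take an optimal tree. For~\eqref{eq:A}, let $Z$ be its deepest node with $|Z|>|X|/2$. For~\eqref{eq:B}, let $Z$ be the deepest ancestor of $Y$ with $|Z\setminus Y|>|X\setminus Y|/2$. In both cases $Z$ is not a leaf, and $Z$ and its children satisfy the requirements. This proves the claim.

We first compute all set sizes, inclusions, and partitions among the members of $\F$. Then, in round $t=0,1,\dots,\lceil\log_2|U|\rceil$, we compute $A(X)$ for all $|X|\le2^t$, followed by $B(X,Y)$ for all $|X\setminus Y|\le2^t$. Every entry depends only on entries that are already known, since $Z_2\subseteq X\setminus Y$ in~\eqref{eq:B}. So a round takes constant time.

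We store one optimal term with each entry. To recover the hierarchy, we mark $A(U)$ and go through the computation in reverse, letting each marked entry mark the three entries of its term. The sets that occur in marked entries are the nodes of an optimal hierarchy, and the parent of a node is its smallest proper superset among them.
\end{proof}

\paragraph{Making the graph $2$-connected.}
Let $M$ be the input to the carving problem. We may assume that it has at least three vertices. Deleting loops and adding edges of weight zero does not change the width of any carving. We delete the loops, link the components in a path of zero-weight edges, and embed the result.

For every face, we list its distinct vertices in order of first appearance along its boundary walk. We join them in this cyclic order by zero-weight edges drawn inside the face, allowing parallel edges. The new graph is plane and loopless. To see that it is $2$-connected, delete a vertex $v$. Any two of its former neighbors that were consecutive around $v$ shared a face, so they are still connected along the cycle added in that face. Hence all former neighbors of $v$ are in one component, and every other vertex can reach one of them.

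We keep the name $M$ for the new graph, and let $m$ be its number of edges. Its dual is loopless and $2$-connected.

\paragraph{Making the lengths generic.}
Let $H$ be the dual of $M$ with every edge subdivided once, and let $e_1,\dots,e_{2m}$ be the edges of $H$. The faces of $H$ are the vertices of $M$. If $e_i$ is half of an edge of weight $p$, we give it length
\[
(m+1)p+1+2^{-i}.
\]
The last term is the usual lexicographic perturbation; see, e.g.,~\cite{HM94}. The fractional part of the length of an edge set determines the set, which gives (G1). Any other path between the ends of $e_i$ contains the other half of the same edge and at least two more edges. Its length exceeds $(m+1)p+3$, which gives (G2).

A cut of weight $p$ in $M$ has length strictly between $2(m+1)p$ and $2(m+1)(p+1)$ in $H$. Hence an optimal carving of $H$ is an optimal carving of $M$. After scaling by $2^{2m}$, all lengths are integers with polynomially many bits.

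\paragraph{Listing the cuts.}
We compute all distances in $H$ by $O(\log m)$ min-plus squarings, each in constant time. The fractional part of a distance spells out the edges of its geodesic. For every four vertices $v_1,v_2,v_3,v_4$, not necessarily distinct, we form the symmetric difference of the geodesics from $v_1$ to $v_2$, from $v_2$ to $v_3$, from $v_3$ to $v_4$, and from $v_4$ to $v_1$. We also form all face cuts. This gives $O(m^4)$ edge sets with even degrees, and they include every admissible cut.

Fix a face $F_0$, and let $U$ be the set of all other faces. Each listed edge set is the boundary of exactly one subset of $U$. A face belongs to this subset if its path to $F_0$, in a fixed spanning tree of the dual of $H$, crosses the edge set an odd number of times. Let $\F$ consist of the nonempty subsets obtained in this way. The family $\F$ and the values of $f$ on it are computed in $O(\log N)$ time.

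Carvings of $H$ correspond to hierarchies of $U$, by deleting the leaf $F_0$. By Theorem~\ref{thm:structure}, some optimal one has all its nodes in $\F$, and Lemma~\ref{lem:dp} finds such a hierarchy. This proves the first part of Theorem~\ref{thm:main}.

\paragraph{Branch decompositions.}
The \emph{medial graph} of a connected plane graph $G$ has a vertex for every edge of $G$. It has an edge of weight one for every angle between two consecutive edges around a vertex of $G$. It is the dual of the radial graph. We use the following result.

\begin{lemma}[{\cite[(7.2)]{ST94}}]\label{lem:medial}
If $G$ is a connected plane graph with at least two edges, then the branchwidth of $G$ is half the carving-width of its medial graph.
\end{lemma}

A carving of the medial graph is itself a branch decomposition of $G$. If a vertex of $G$ is incident to edges on both sides of a cut, then at least two of its angles belong to the cut. So the width of the branch decomposition is at most half the width of the carving, and by Lemma~\ref{lem:medial} an optimal carving is an optimal branch decomposition. If $G$ is disconnected, we treat its components in parallel, root each tree at the middle of an arbitrary edge, and join the trees arbitrarily. The new separations share no vertices. This proves the second part of Theorem~\ref{thm:main}.

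Finally, let $G$ be simple and $2$-connected, and let $H$ be its radial graph. Then $H$ is simple and each of its faces is bounded by a cycle with four edges. Give the $i$-th edge of $H$ length $1+2^{-i}$. These lengths are generic, their geodesics are shortest paths of the unweighted radial graph, and an optimal carving for them is optimal for unit lengths. Every face is bounded by a quadrilateral, so every admissible cut is a quadrilateral. Theorem~\ref{thm:structure} and Lemma~\ref{lem:medial} now give the decomposition claimed in Theorem~\ref{thm:radial}. To find it, we run the algorithm above on $H$ and list only the quadrilaterals.

\begin{thebibliography}{99}
\small

\bibitem{AV20} N.~Anari and V.~V. Vazirani. Planar graph perfect matching is in NC. \emph{J. ACM}, 67(4), 2020.

\bibitem{BH98} H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.}, 27(6), 1998.

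\bibitem{Bor77} A.~Borodin. On relating time and space to size and depth. \emph{SIAM J. Comput.}, 6(4), 1977.

\bibitem{BT01} V.~Bouchitt\'e and I.~Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.}, 31(1), 2001.

\bibitem{CMO18} E.~W. Chambers, A.~de~Mesmay, and T.~Ophelders. On the complexity of optimal homotopies. In \emph{SODA}, 2018.

\bibitem{CSV84} A.~K. Chandra, L.~Stockmeyer, and U.~Vishkin. Constant depth reducibility. \emph{SIAM J. Comput.}, 13(2), 1984.

\bibitem{DPBF10} F.~Dorn, E.~Penninkx, H.~L. Bodlaender, and F.~V. Fomin. Efficient exact algorithms on planar graphs: exploiting sphere cut decompositions. \emph{Algorithmica}, 58(3), 2010.

\bibitem{EJT10} M.~Elberfeld, A.~Jakoby, and T.~Tantau. Logspace versions of the theorems of Bodlaender and Courcelle. In \emph{FOCS}, 2010.

\bibitem{GGW02} J.~F. Geelen, A.~M.~H. Gerards, and G.~Whittle. Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B}, 84(2), 2002.

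\bibitem{GHR95} R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo. \emph{Limits to Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.

\bibitem{GT08} Q.-P. Gu and H.~Tamaki. Optimal branch-decomposition of planar graphs in $O(n^3)$ time. \emph{ACM Trans. Algorithms}, 4(3), 2008.

\bibitem{GX19} Q.-P. Gu and G.~Xu. Near-linear time constant-factor approximation algorithm for branch-decomposition of planar graphs. arXiv:1407.6761.

\bibitem{HM94} D.~Hartvigsen and R.~Mardon. The all-pairs min cut problem and the minimum cycle basis problem on planar graphs. \emph{SIAM J. Discrete Math.}, 7(3), 1994.

\bibitem{Joh87} D.~B. Johnson. Parallel algorithms for minimum cuts and maximum flows in planar networks. \emph{J. ACM}, 34(4), 1987.

\bibitem{RR94} V.~Ramachandran and J.~Reif. Planarity testing in parallel. \emph{J. Comput. Syst. Sci.}, 49(3), 1994.

\bibitem{RS91} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B}, 52(2), 1991.

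\bibitem{Ruz80} W.~L. Ruzzo. Tree-size bounded alternation. \emph{J. Comput. Syst. Sci.}, 21(2), 1980.

\bibitem{Ryt88} W.~Rytter. On efficient parallel computations for some dynamic programming problems. \emph{Theoret. Comput. Sci.}, 59(3), 1988.

\bibitem{ST94} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica}, 14(2):217--241, 1994.

\bibitem{SV82} Y.~Shiloach and U.~Vishkin. An $O(\log n)$ parallel connectivity algorithm. \emph{J. Algorithms}, 3(1), 1982.

\bibitem{StV84} L.~Stockmeyer and U.~Vishkin. Simulation of parallel random access machines by circuits. \emph{SIAM J. Comput.}, 13(2), 1984.

\end{thebibliography}

\end{document}
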